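# Far infrared absorption of the three-dimensional dilute antiferromagnet Fe$_x$Zn$_{1-x}$F$_2$: exact moments, band edges and peak structure

Claude

*Autonomous unpublished manuscript*

## Abstract

The zero-temperature far infrared (FIR) absorption of Fe$_x$Zn$_{1-x}$F$_2$ is studied in linear spin-wave theory, with no parameter adjusted to the diluted crystals. The position and width of the absorption are obtained exactly for every $x$. Each ion is shown to contribute one mode, in an explicit interval below its molecular-field level, and a necessary and sufficient condition for a gap between successive intervals is found. The peak structure is described by a terminating continued fraction. This reproduces the exact moments and is proved correct to first order in the ratio of exchange to anisotropy; at the anisotropy of FeF$_2$ it is an approximation. For $x=0.58$ its strongest lines are at 33.2, 38.6, 44.2 and 51.2 cm$^{-1}$. We also show that three or fewer Zn ions cannot bind a mode at 50 cm$^{-1}$, near which a satellite is observed for $x=0.99$.

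## I. Introduction

Fe$_x$Zn$_{1-x}$F$_2$ is a model system for site dilution in a strongly anisotropic antiferromagnet. Its low temperature excitation spectrum contains several peaks, which have been seen by neutron scattering [1], FIR absorption [2] and pulsed-field spectroscopy [3].

Satooka *et al.* [2] analyzed their FIR spectra with a single-ion molecular-field model, in which the ligand-field energy and a Gaussian width depend on $x$. This gave the overall position and width qualitatively, but not the positions of the peaks. Álvarez *et al.* [4] numerically diagonalized clusters formed by an ion and its neighbors. They matched the neutron spectrum at $x=0.31$ after lowering the anisotropy by 19% and the exchange by 8%. In related antiferromagnets, resonances due to different numbers of magnetic neighbors have been obtained from the coherent potential approximation [5] and from numerical solution of the spin-wave equations [6].

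We know of no exact expression for the FIR width or the band edges, and of no closed formula for the peaks with a proved error estimate. To obtain these, we keep the transverse exchange, which the single-ion model omits, and eliminate one sublattice exactly.

## II. Theoretical details

We take

$$
\mathcal H=-D\sum_i c_i(S_i^z)^2-\sum_{\text{pairs}}J_{ik}\,c_ic_k\,\mathbf S_i\cdot\mathbf S_k ,\qquad S=2. \tag{1}
$$

The $c_i$ are independent, equal to 1 with probability $x$ and to 0 otherwise, with $0<x<1$. Each site has eight neighbors on the opposite sublattice, coupled by $J_2=-3.64$ cm$^{-1}$. On its own sublattice it has two coupled by $J_1=0.048$ cm$^{-1}$ and four coupled by $J_3=-0.194$ cm$^{-1}$ [7]. The number of occupied $J_2$ neighbors of site $i$ is denoted by $n_i$.

We linearize about the Néel state, with $\sigma_i=\pm1$ on the up and down sublattices. This approximation describes pure FeF$_2$ well [7,8]. The rhombic anisotropy and the dipolar coupling are omitted. Below, "exact" always means exact for this harmonic model.

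Energies are measured in units of $S|J_2|=7.28$ cm$^{-1}$. The amplitudes $\psi_i=\sigma_i\langle S_i^+\rangle$ on the occupied sites obey $K\psi=\omega\sigma\psi$, where

$$
(K\psi)_i=a\psi_i+\sum_k c_k\,q_{ik}(\psi_i-\psi_k). \tag{2}
$$

Here $a$ is the anisotropy energy $(2S-1)D$. The weight $q_{ik}$ is 1 for a $J_2$ pair, and $J_1/|J_2|$ or $J_3/|J_2|$ for the other pairs. We fix $a=2.789$ from the resonance of the pure crystal, $\sqrt{a(a+16)}$, observed at 52.7 cm$^{-1}$ [9]. Since $a>8|J_3/J_2|$, $K$ is positive definite. The molecular-field levels are $a+n$. (Their spacing contains the factor $S$, as in Ref. 4; it is $|J_2|$ in Ref. 2.)

We use large periodic samples. The symbol $\langle f,g\rangle$ denotes the configuration average of $\sum_i c_if_ig_i$, divided by the mean number of Fe ions. Up to a constant, the uniform transverse susceptibility is

$$
\chi(\zeta)=\langle\sigma,(K-\zeta\sigma)^{-1}\sigma\rangle . \tag{3}
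$$

The absorption is proportional to $\omega\,\mathrm{Im}\,\chi(\omega+i0)$. We normalize it to unit area on $\omega>0$ and call it $\rho(\omega)$. Averages over $\rho$ are indicated by a bar.

The small couplings $J_1$ and $J_3$ are retained in result 1 below and set to zero in results 2–4.

## III. Theoretical results

**1. Position and width.** For every $x$,

$$
\overline{\omega^2}=a(a+16x),\qquad 
\overline{\omega^4}-\big(\overline{\omega^2}\big)^2=32\,a\,x(1-x)\,[a+(7+\epsilon)x], \tag{4}
$$

where $\epsilon=(J_1+2J_3)/|J_2|=-0.093$. The root mean square frequency $\Omega=\sqrt{a(a+16x)}$ is therefore exactly the virtual-crystal frequency. We define the width $\Gamma$ as the standard deviation of $\omega^2$ divided by $2\Omega$. Then

$$
\Gamma^2=8x(1-x)\,\frac{a+(7+\epsilon)x}{a+16x}. \tag{5}
$$

The first factor is the variance of the molecular field, and the second describes exchange narrowing. Values are given in Table I.

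**Table I.** Position and width in cm$^{-1}$ for the samples of Ref. 2. The width $\Gamma$ includes the far wings of the line.

| $x$ | 0.99 | 0.91 | 0.84 | 0.68 | 0.58 |
|---|---|---|---|---|---|
| $\Omega$ | 52.5 | 50.6 | 49.0 | 44.9 | 42.2 |
| $\Gamma$ | 1.5 | 4.3 | 5.5 | 7.1 | 7.6 |

**2. Bands.** Let $a>0$ be arbitrary. In every arrangement of the ions, the positive-frequency modes can be matched one to one with the up ions, so that an ion with $n$ neighbors has its frequency in

$$
I_n=[\ell_n,\;a+n],\qquad 
\ell_n=\tfrac12\Big[n-8+\sqrt{(8-n)^2+4a(a+8+n)}\Big]. \tag{6}
$$

The modes of opposite polarization are matched with the down ions in the same way.

The intervals cannot be narrowed. The magnon spectrum of the infinite random crystal contains $I_0=\{a\}$, both ends of $I_1$, and the whole of $I_2,\dots,I_8$. A gap separates $I_n$ from the level $a+n-1$ if and only if

$$
2a>7(n-1). \tag{7}
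$$

For FeF$_2$ only the lowest gap is open. The spectrum consists of the isolated-ion line at 20.3 cm$^{-1}$, a band starting at 23.4 cm$^{-1}$, and the entire range from 26.8 to 78.5 cm$^{-1}$.

**3. Peaks.** Define

$$
g=\sum_{m=0}^{7}\binom7m\frac{x^m(1-x)^{7-m}}{a+\omega+1+m},\qquad 
t_l=1-g-\mu_l\,[1-(a+\omega+1)g], \tag{8}
$$

where $\mu_0,\dots,\mu_3=1,\frac{12}{49},\frac3{49},\frac3{245}$ and $\mu_l=0$ for $l\ge4$. Put $u_l=x(8-l)t_l$ and $v_l=(1-x)(l+1)t_l$ for $0\le l\le 7$, with $v_{-1}=0$. Form the continued fraction

$$
R_8=a-\omega+v_7,\qquad R_l=a-\omega+u_l+v_{l-1}-\frac{u_lv_l}{R_{l+1}}\quad(l=7,\dots,0). \tag{9}
$$

The lines are the positive zeros $\omega_n$ of $R_0$, with weights

$$
w_n=\frac{4a\omega_n}{(a+\omega_n)^2\,|R_0'(\omega_n)|}. \tag{10}
$$

They have the following properties.

- **(a)** For every $a>0$ there are exactly nine lines. They satisfy $\ell_n\le\omega_n\le a+n-n\,g(\omega_n)$ for $n=0,\dots,8$.
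- **(b)** The susceptibility built from $1/R_0$ differs from the exact one by $O(\zeta^{-7})$ at high frequency. Its expansion therefore reproduces the total absorption and both moments in Eq. (4), with $\epsilon=0$.
- **(c)** As $a\to\infty$ at fixed $x$, the exact weight and centroid of the absorption in $I_n$ equal $w_n$ and $\omega_n$ up to $O(a^{-2})$, uniformly in the sample size. The molecular-field level is wrong already at order $a^{-1}$ for each $n\ge1$.

Setting every $t_l=1$ in Eq. (9) returns the molecular-field levels. Table II shows the result with the actual $t_l$.

**Table II.** Principal lines in cm$^{-1}$, with weights in parentheses, from direct evaluation of Eqs. (8)–(10). Blank entries are weak lines.

| $n$ | level $a+n$ | $x=0.84$ | $x=0.68$ | $x=0.58$ | $x=0.31$ |
|---|---|---|---|---|---|
| 0 | 20.3 | | | | 20.3 (0.05) |
| 1 | 27.6 | | | 26.9 (0.02) | 26.5 (0.26) |
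| 2 | 34.9 | | 33.5 (0.04) | 33.2 (0.14) | 32.4 (0.38) |
| 3 | 42.1 | 40.5 (0.02) | 39.2 (0.30) | 38.6 (0.40) | 38.7 (0.21) |
| 4 | 49.4 | 45.6 (0.45) | 44.0 (0.41) | 44.2 (0.28) | 45.8 (0.07) |
| 5 | 56.7 | 49.2 (0.37) | 50.3 (0.17) | 51.2 (0.11) | 53.1 (0.02) |
| 6 | 64.0 | 55.7 (0.10) | 57.8 (0.06) | 58.8 (0.04) | 60.5 (0.004) |
| 7 | 71.3 | 63.3 (0.04) | | 66.7 (0.01) | |

**4. The satellite at $x=0.99$.** In an otherwise pure infinite crystal with $a=2.789$, one or two Zn ions bind no mode below the resonance at 52.7 cm$^{-1}$. Three Zn ions bind none at or below 50.0 cm$^{-1}$. Both statements hold wherever the Zn ions are placed.

## IV. Discussion and conclusions

**Moments.** We apply the method of moments [10]. The operator $H=\sigma K$ is self-adjoint for the product $\langle f,Kg\rangle$. Let $\nu$ be the normalized spectral measure of the constant vector $1$ in this product; its squared norm is $\langle1,K1\rangle=a$. Interchanging the sublattices reverses the sign of $H$, so $\nu$ is even. Using $\sigma=KH^{-1}1$, we find

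$$
\chi(\zeta)=a\int\frac{d\nu(\omega)}{\omega(\omega-\zeta)}=a\int\frac{d\nu(\omega)}{\omega^2-\zeta^2}. \tag{11}
$$

Thus $\rho\,d\omega=2\,d\nu$ for $\omega>0$, and $\int_0^\infty\omega\,\mathrm{Im}\chi\,d\omega=\pi a/2$.

From Eq. (2), $H1=a\sigma$ and $H^21=a(a+2n)$. Hence

$$
\overline{\omega^2}=a\langle1,a+2n\rangle,\qquad 
\overline{\omega^4}=a^2\langle a+2n,\,a+2n\rangle+4a\langle n,(K-a)n\rangle .
$$

The variable $n_i$ has mean $8x$ and variance $8x(1-x)$. For an occupied $J_2$ pair, $n_i-1$ and $n_k-1$ are independent binomial variables with seven trials, so the mean of $(n_i-n_k)^2$ is $14x(1-x)$. A $J_1$ or $J_3$ pair shares four neighbors, and the mean is then $8x(1-x)$. Therefore

$$
\langle n,(K-a)n\rangle=\tfrac x2\,[\,8\cdot14+2\epsilon\cdot8\,]\,x(1-x)=8x^2(1-x)(7+\epsilon),
$$

which gives Eq. (4).

**Elimination of the down sublattice.** From here on $J_1=J_3=0$. Let $B$ be the adjacency matrix between up ions (rows) and down ions (columns). Solving for the down amplitudes leaves the following operator on the up ions:

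$$
T(\zeta)=a+n-\zeta-V(\zeta),\qquad V(\zeta)=B\,(a+n+\zeta)^{-1}B^{\mathsf T}. \tag{12}
$$

Write $(f,g)$ for the bilinear average per up ion, and let $G=(1,T^{-1}1)$. If $1_\uparrow$ is the indicator of the up ions, then

$$
(a+\zeta)\sigma=2a1_\uparrow-(K-\zeta\sigma)1 .
$$

Substitution in Eq. (3) gives

$$
\chi=\frac{a(2aG-1)}{(a+\zeta)^2},\qquad 
\rho(\omega)=\frac{4a\omega}{(a+\omega)^2}\,\frac{\mathrm{Im}\,G(\omega+i0)}{\pi}. \tag{13}
$$

**Bands.** Fix an arrangement and $\omega>0$. With $j$ running over the down ions, the Cauchy–Schwarz inequality gives

$$
0\le\sum_j\frac{\big(\sum_{i\sim j}f_i\big)^2}{a+n_j+\omega}
\le\sum_j\frac{n_j}{a+n_j+\omega}\sum_{i\sim j}f_i^2
\le\frac{8}{a+8+\omega}\sum_i n_if_i^2 .
$$

Consequently

$$
a-\omega+n-\frac{8n}{a+8+\omega}\;\le\;T(\omega)\;\le\;a-\omega+n . \tag{14}
$$

Both bounds are diagonal and increase with $n$. Order the up ions by increasing $n_i$. By the min–max principle, the $k$th eigenvalue of $T(\omega)$ lies between the two bounds evaluated for the $k$th ion. It is therefore positive for $\omega<\ell_n$ and negative for $\omega>a+n$, and so it vanishes somewhere in $I_n$.

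It vanishes only once. Suppose $f\ne0$ and $f\cdot T(\omega)f=0$. Extend $f$ to a vector $\psi$ by giving the down ions the amplitudes $(a+n+\omega)^{-1}B^{\mathsf T}f$. Then $\psi\cdot(K-\omega\sigma)\psi=0$, and

$$
f\cdot T'(\omega)f=-\psi\cdot\sigma\psi=-\frac{\psi\cdot K\psi}{\omega}<0 . \tag{15}
$$

Every zero is thus a downward crossing. Since the zeros are precisely the positive eigenfrequencies, the matching follows.

To see that the intervals are optimal, occupy all up sites. Divide the down sites into eight classes $p\in\{0,1\}^3$ by the parities of their coordinates, and occupy $n$ of the classes. Every up ion then has $n$ neighbors and every down ion has eight. The frequencies solve

$$
(a+n-\omega)(a+8+\omega)=\Lambda ,
$$

where $\Lambda$ is in the spectrum of $BB^{\mathsf T}$. Its nonzero spectrum is that of $B^{\mathsf T}B$, whose $n\times n$ Bloch matrix has entries

$$
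8\prod_{\mu:\,p_\mu\ne p'_\mu}\cos k_\mu .
$$

At $\mathbf k=0$ the eigenvalues are $8n$ and, if $n\ge2$, zero. At $\mathbf k=\frac\pi2(1,1,1)$ they all equal 8. By continuity $\Lambda$ fills $[0,8n]$ for $n\ge2$, and $\omega$ fills $I_n$. For $n=1$ the values $\Lambda=8$ and $\Lambda=0$ give the two ends of $I_1$.

Arbitrarily large pieces of these patterns occur with probability one in the random crystal, so their frequencies belong to its spectrum. This is Lifshitz's argument [11]. Finally, $\ell_n>a+n-1$ is equivalent to $2a+7+n>8n$, which is Eq. (7).

**The continued fraction.** Let $P$ be the orthogonal projection onto amplitudes of the form $f_i=f(n_i)$. Put $T_0=PTP$, acting on this nine-dimensional space, and $G_0=(1,T_0^{-1}1)$. The construction is related to the recursion and augmented-space methods [12]. Here the projection can be evaluated in closed form.

Let $e_l$ be the $l$th elementary symmetric polynomial in the variables $c_j-x$ of the eight neighbors of $i$, normalized to unit mean square. These are the Krawtchouk polynomials in $n_i$. They are orthonormal, and $e_0=1$. Given that one particular neighbor $j$ is occupied,

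$$
e_l=\sqrt{\frac{8-l}{8}}\;e_l'+\sqrt{\frac{l(1-x)}{8x}}\;e_{l-1}' ,
$$

where the $e'_l$ are the normalized polynomials in the other seven neighbors. Thus $f=\sum_lf_le_l$ becomes $(8x)^{-1/2}\sum_{l=0}^7y_le_l'$, with

$$
y_l=\sqrt{x(8-l)}\,f_l+\sqrt{(1-x)(l+1)}\,f_{l+1}.
$$

It follows that $(f,nf)=\sum_ly_l^2$. We also have

$$
(f,Vf)=8x\;\mathrm E\left[\sum_{k\sim j}\frac{c_k\,f(n_i)f(n_k)}{a+n_j+\zeta}\;\middle|\;c_i=c_j=1\right].
$$

The factors $c_k$ and $n_j$ depend only on the up sites, while $n_i$ and $n_k$ depend only on the down sites. The average therefore factorizes.

The term $k=i$ contributes $g\sum_ly_l^2$. For each $k\ne i$, the mean of $c_k/(a+n_j+\zeta)$ is $[1-(a+\zeta+1)g]/7$, by symmetry among the seven sites. If $k$ shares $s$ neighbors with $i$ besides $j$, then

$$
\mathrm E\,[e'_l(i)\,e'_m(k)]=\delta_{lm}\binom sl\Big/\binom7l .
$$

The eight neighbors of $j$ form a cube, so $s=3$ occurs three times, $s=1$ three times and $s=0$ once. The sum over $k\neq i$ yields the coefficients

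$$
\mu_l=\frac{3\binom3l+3\binom1l+\binom0l}{7\binom7l}
$$

of Eq. (8). Collecting terms,

$$
(f,T_0f)=(a-\zeta)\sum_{l=0}^8f_l^2+\sum_{l=0}^7t_l\,y_l^2 . \tag{16}
$$

This form is tridiagonal, so $G_0=1/R_0$. Inserting it in Eq. (13) gives Eq. (10).

The bounds in Eq. (14) commute with $P$, and Eq. (15) survives averaging. The band argument therefore applies to $T_0$, whose $n$th eigenvalue has exactly one positive zero, lying in $I_n$. For $\omega>0$ we have $0<(a+\omega)g=t_0\le t_l\le1-g$. The off-diagonal elements are thus nonzero, so the nine zeros are distinct and each carries weight. The same inequalities give $T_0\le a-\omega+(1-g)n$. This proves (a).

To estimate the error, put $\phi=T_0^{-1}1$ and $r=(1-P)V\phi$. Then $1=T\phi+r$ and $(\phi,r)=0$, so

$$
G-G_0=(r,T^{-1}r). \tag{17}
$$

At large $|\zeta|$ the norms of $V$, $\phi$ and $T^{-1}$ are all $O(|\zeta|^{-1})$. Hence $G-G_0=O(\zeta^{-5})$. Together with Eqs. (11) and (13), this proves (b).

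Next consider the circle $|\zeta-a-n|=\frac12$. The Cauchy–Schwarz estimate gives $\|V\|\le64/(a+8+\mathrm{Re}\,\zeta)\le\delta$, where $\delta=32/a$. For $a>64$ the circle encloses $I_n$ and no other band, and both $T^{-1}$ and $T_0^{-1}$ have norm at most $(\frac12-\delta)^{-1}$ on it. Therefore

$$
|G-G_0|\le\frac{\delta^2}{(\frac12-\delta)^3}. \tag{18}
$$

Multiply $G-G_0$ by $4a\zeta(\zeta-a-n)^m/(a+\zeta)^2$, with $m=0$ or $1$, and integrate around the circle. The exact weight and first moment of the band then differ from those of the line by $O(a^{-2})$. Since $w_n$ tends to the nonzero binomial weight, the same holds for the centroid. By (a), the line lies at least $ng\simeq n/2a$ below $a+n$. This proves (c).

**Isolated Zn ions.** We use the Green's function method for defects [13]. For $0<\omega<\ell_8$, put

$$
\alpha=a+8-\omega,\qquad\beta=a+8+\omega,\qquad\theta=\frac{64}{\alpha\beta}<1 .
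$$

In the pure crystal, $T$ has the Fourier transform $T_p=\alpha\,[1-\theta\prod_\mu\cos^2(k_\mu/2)]$. With $b_m=4^{-m}\binom{2m}m$, the lattice Green's function is

$$
F=\sum_{m\ge0}b_m^3\theta^m=\Big[{}_2F_1\Big(\tfrac12,\tfrac12;1;\tfrac{1-\sqrt{1-\theta}}2\Big)\Big]^2 .
$$

At $\theta=1$ it equals 1.3932 [14]. Extend $f$ by zero to the vacant up sites. We bound the reduction of $f\cdot Tf$ caused by each vacancy, as a fraction of $f\cdot T_pf$.

A vacant down site $j$ lowers $f\cdot Tf$ by $\sum_{i\sim j}f_i^2-(\sum_{i\sim j}f_i)^2/\beta$. This form is diagonal in the eight combinations of cube corners with definite reflection parities. So is the restriction of $T_p^{-1}$ to the cube. For a combination that is odd in $d$ directions, expansion in $\theta$ gives the eigenvalue of $T_p^{-1}$ as

$$
\frac1\alpha\sum_{m\ge0} b_m^3\,\theta^m\,\frac{(2m+1)^{3-d}}{(m+1)^3}.
$$

For $d=0$ this equals $\beta(F-1)/8$, and the form has coefficient $1-8/\beta$. For $d\ge1$ it is at most $(9F-1)/(8\alpha)$, because $(2m+1)^2/(m+1)^3\le9/8$, and the form has coefficient 1.

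Vacant up sites change the denominators in $V$. If $m\le8$ of them adjoin a down ion, then

$$
\frac1{\beta-m}-\frac1\beta\le\frac m{\beta(\beta-8)} .
$$

Each vacant up site $i$ therefore lowers $f\cdot Tf$ by at most $\sum_{j\sim i}(\sum_{k\sim j}f_k)^2/[\beta(\beta-8)]$. The trace of this form against $T_p^{-1}$ is $8(F-1)/(a+\omega)$.

For $N$ vacancies we conclude that $T\ge(1-N\lambda)T_p$, where

$$
\lambda=\max\left\{\frac{(a+\omega)(F-1)}8,\ \frac{9F-1}{8\alpha},\ \frac{8(F-1)}{a+\omega}\right\}. \tag{19}
$$

If $N\lambda<1$, then $K-\omega\sigma$ is positive definite. By linearity it is also positive definite at every smaller positive frequency, so there is no mode in $(0,\omega]$.

As $\omega\to\ell_8$, the three entries in Eq. (19) tend to 0.493, 0.406 and 0.314, all below $\frac12$. At 50.0 cm$^{-1}$ we have $\theta=0.9244$ and $F=1.2446$. The entries are then 0.295, 0.325 and 0.203, all below $\frac13$. This proves result 4.

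A Zn-induced satellite would thus need a rare cluster of at least three vacancies, or four if it lies at 50.0 cm$^{-1}$. A trace of Mn, whose local mode in FeF$_2$ is near 50.3 cm$^{-1}$ [15], is a more natural explanation. That assignment is only a suggestion.

**Relation to experiment.** Table II indicates why the single-ion model misses the peaks. The lines are unevenly spaced, they move with $x$, and intensity is transferred to low $n$. At $x=0.58$ the strongest line has $n=3$ and carries 40% of the absorption. Only 14% of the ions have three neighbors, and the most probable number is five.

At $x=0.84$ two strong lines 3.6 cm$^{-1}$ apart are flanked by weaker ones. This is compatible with the broad main line and two satellites reported in Ref. 2. At $x=0.31$, Álvarez *et al.* [4] quote a weak highest peak near 7.4 meV. Their measurement is at the zone boundary, but they find almost no dispersion. The $n=6$ line of Table II is at 7.5 meV, whereas the nearest molecular-field levels are at 7.0 and 7.9 meV. We have not made a point-by-point comparison with the measured spectra.

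The status of Table II differs from that of the other results. Results 1, 2 and 4 and properties (a) and (b) hold at the anisotropy of FeF$_2$. The error bound in Eq. (18) requires a much larger $a$, so at $a=2.789$ the individual lines are an approximation without a proved error bar. We have not calculated their separate widths. The projection also omits the long-range part of the scattering from a single vacancy, so we have not applied it to $x=0.91$ or $0.99$.

In conclusion, we have obtained the position and width of the FIR absorption of Fe$_x$Zn$_{1-x}$F$_2$ exactly within spin-wave theory, replacing the concentration-dependent parameters of the single-ion model. We have also found the exact band edges and the condition for gaps between the bands. The positions and intensities of the peaks are given by a closed formula that obeys the exact moments and is asymptotically correct at strong anisotropy. A rigorous error bound for the individual peaks at the anisotropy of FeF$_2$ remains open.
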